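\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Der}{Der}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\BZ}{\mathrm{BZ}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tp}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Algebras of type $n$ in characteristic two]{Graded Lie algebras of maximal class of type $n$ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $n>1$, an algebra of type $n$ is an infinite-dimensional graded Lie algebra generated by two elements, of degrees $1$ and $n$, in which $[L_i,L_1]=L_{i+1}$ for $i\ge n$. Mattarei and Ugolini found the possible lengths $\ell$ of the first constituent of such an algebra in odd characteristic $p$, assuming $n\le p$ and $\ell>4p$. We find all possible lengths in characteristic two, with no restriction on $n$ or $\ell$. We deduce this from a classification of the algebras of every type $n$ over every field of characteristic two, which extends the classification for $n=2$ by Caranti and Vaughan-Lee. New families appear for $n>2$, and some of them are insoluble.
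\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n>1$. A graded Lie algebra $L=\bigoplus_{i\ge1}L_i$ is an \emph{algebra (of maximal class) of type $n$} if $L_1,L_n,L_{n+1},\dots$ are one-dimensional, the remaining components are zero, and $[L_i,L_1]=L_{i+1}$ for $i\ge n$. It is an \emph{algebra of type $1$} if $L_1$ is two-dimensional and generates $L$, and all other components are one-dimensional. An algebra of type $1$ is \emph{uncovered} if some $z\in L_1$ satisfies $[L_i,z]=L_{i+1}$ for all $i$. In that case $z$ and $L_n$ generate a subalgebra of type $n$.

In characteristic zero Shalev and Zelmanov~\cite{SZ} found that there are just three algebras of type $2$. Positive characteristic is much richer, as Shalev's insoluble algebras of type $1$ first showed~\cite{Sha}. Building on~\cite{CMN}, algebras of type $1$ were classified by Caranti and Newman~\cite{CN} in odd characteristic, and by Jurman~\cite{Jur05} in characteristic two. Caranti and Vaughan-Lee did the same for type $2$ in~\cite{CVL00} and~\cite{CVL03}, respectively.

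The basic invariant in all that work is the \emph{length $\ell$ of the first constituent}. For $n>1$ this is the least integer $\ell\ge2n$ such that $[L_{\ell-n+1},L_n]\neq0$, if there is one. The main theorem of Mattarei and Ugolini~\cite[Theorem~1]{MU}, which includes the case $n=p$ from~\cite{IMS}, assumes that the characteristic $p$ is odd, that $n\le p$, and that $\ell>4p$. It concludes that $\ell$ is even, and that $\ell=2q$ or $q<\ell\le q+n$ for some power $q$ of $p$. In characteristic two the possible lengths are known for $n=2$, see~\cite[Proposition~3.1]{CVL03}, and we know of no such result for any $n>2$. Our main theorem gives the exact answer for every $n$. We write $\tp{m}$ for the largest power of two dividing $m$, and we count $1$ as a power of two.

\begin{thm}\label{thm:length}
Let $F$ be a field of characteristic two, and let $n>1$. An integer $\ell$ is the length of the first constituent of some algebra of type $n$ over $F$ if and only if $\ell\ge 2n$ and one of the following holds, where $q,R,A,B,C$ are powers of two:
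\begin{itemize}
\item[(a)] $\ell=q$;
\item[(b)] $\ell=q+m+\tp{m}$, with $0<m<n$ and $m<q$;
\item[(c)] $\ell=2q-C+B+2A-2R$, with $R<A<B<C\le q$ and $q-C+B-R<n$.
\end{itemize}
\end{thm}

For $n=2$ this leaves $q$ and $q+2$, as in~\cite{CVL03}. If $\ell\ge4n$ then $C=q$ in~(c), which then reads $\ell=q+B+2A-2R$ with $B-R<n$. In all cases $q\le\ell\le q+2n-2$. The bound $q+n$ of~\cite{MU} fails already for $n=3$, where $\ell=q+4$ occurs. Moreover, the lengths need not fill an interval of even integers: for $n=7$ and large $q$ the values of $\ell-q$ are $0,2,4,6,8,12$.

We obtain Theorem~\ref{thm:length} from a classification. Choose nonzero $z\in L_1$ and $e_n\in L_n$, and set $e_{i+1}=[e_i,z]$. Then $L$ is determined by the scalars $\lambda_j$ such that
\[
[e_j,e_{j+1}]=\lambda_je_{2j+1}\qquad\text{for $j\ge n$.}
\]
We call $(\lambda_j)_{j\ge n}$ the \emph{diagonal} of $L$. A \emph{translate} of $L$ is an algebra of type $n$ whose diagonal differs from that of $L$ at most in $\lambda_n$. The \emph{inflation} of $L$ is the algebra of type $2n-1$ with diagonal $(0,\lambda_n,0,\lambda_{n+1},\dots)$. These notions extend those of~\cite{CVL03,IMS} and of~\cite{CMN}, respectively.

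\begin{thm}\label{thm:classification}
Over a field of characteristic two, the algebras of type $n>1$ are, up to isomorphism, precisely the following:
\begin{itemize}
\item[(i)] translates of subalgebras of type $n$ of uncovered algebras of type $1$;
\item[(ii)] translates of subalgebras of type $n$ of inflations of algebras of type $\lceil n/2\rceil$;
\item[(iii)] translates of the soluble algebras of a family $\mathcal E$;
\item[(iv)] the soluble algebras of a family $\mathcal F$;
\item[(v)] the insoluble algebras of a family $\mathcal G$.
\end{itemize}
\end{thm}

The three families are given by explicit diagonals in Section~\ref{sec:exceptional}. The cases overlap. Case~(ii) refers to a smaller type, and hence leads to one of the other cases, or to type $1$, after at most $\lceil\log_2n\rceil$ steps. Lemmas~\ref{lemma:translates} and~\ref{lemma:powers} decide when translation gives anything new.

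The family $\mathcal E$ comes from the construction in~\cite[Section~6]{MU}. The families $\mathcal F$ and $\mathcal G$ appear to be new. For $n=2$ only case~(i) is needed~\cite{CVL03}, and the exceptional algebras in~\cite{CVL00,IMS,MU} are all soluble. The next result shows that this pattern breaks at $n=3$, however long the first constituent is required to be.

\begin{thm}\label{thm:exceptional}
Let $P$ and $q$ be powers of two with $4\le P<q/2$. Over every field of characteristic two there is an insoluble algebra of type $P-1$, with $\ell=q+P-2$, which is not a translate of a graded subalgebra of an algebra of type $1$.
\end{thm}

The paper is organized as follows. Section~\ref{sec:type_n} reduces the Jacobi identity to a formula for $(\operatorname{ad}e_j)^2$. That formula is our main tool, and it confines the method to characteristic two. Section~\ref{sec:constituents} recalls Jurman's classification, which is the only substantial result we quote, and computes the diagonals of his algebras. There we also state Theorem~\ref{thm:periodic}, according to which every diagonal is ultimately periodic or supported on the powers of two. Section~\ref{sec:polynomials} describes the finitely many entries which break periodicity in terms of polynomial functions. The exceptional algebras are constructed in Section~\ref{sec:exceptional}. We prove Theorems~\ref{thm:classification} and~\ref{thm:exceptional} in Section~\ref{sec:classification}, and Theorem~\ref{thm:length} in Section~\ref{sec:length}. The proof of Theorem~\ref{thm:periodic} does not depend on Sections~\ref{sec:polynomials}--\ref{sec:length} and is postponed to Section~\ref{sec:periodic}.

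\section{Algebras of type $n$ in characteristic two}\label{sec:type_n}

From now on $F$ has characteristic two, and the letters $q,A,B,C,G,P,Q,R,X,Y$ denote powers of two. Linear maps of algebras act on the right. We allow $n=1$, meaning an uncovered algebra of type $1$ together with a choice of $z$ as in the Introduction and of $e_1\in L_1\setminus Fz$.

\subsection{Tables and diagonals}
Write $[e_i,e_j]=c(i,j)e_{i+j}$ for $i,j\ge n$. Then
\begin{equation}\label{eq:pascal}
c(i,i)=0,\qquad c(i,j)=c(j,i),\qquad c(i,j)=c(i+1,j)+c(i,j+1).
\end{equation}
We call any function with these properties a \emph{table}. Thus, tables describe the graded alternating products on $M=\bigoplus_{i\ge n}Fe_i$ for which $Z\colon e_i\mapsto e_{i+1}$ is a derivation. Iterating Equation~\eqref{eq:pascal} gives
\begin{equation}\label{eq:pascalQ}
c(i,j+rQ)=\sum_{t=0}^r\binom rt c(i+tQ,j).
\end{equation}
The \emph{diagonal} of a table is the sequence $\lambda_j=c(j,j+1)$. Such coordinates are familiar in characteristic zero, see~\cite{Mil}.

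Let $u$ act on sequences by $(u\lambda)_j=\lambda_{j+1}$. Define $D_d\in\F_2[u]$ by $D_0=0$, $D_1=1$, and $D_{d+1}=D_d+uD_{d-1}$. If we write $u=s^2+s$, then
\[
D_d=s^d+(1+s)^d=\sum_{0\le 2k<d}\binom{d-1-k}{k}u^k.
\]
By induction Equation~\eqref{eq:pascal} yields
\begin{equation}\label{eq:D}
c(i,i+d)=(D_d\lambda)_i\qquad\text{for $d\ge0$.}
\end{equation}
Conversely, this formula produces a table from any sequence $\lambda$.

Because $D_{2d}=D_d^2$, we have $c(i,i+Q)=\lambda_i$. More generally, if $i\equiv j\pmod Q$ then $c(i,j)$ involves only those $\lambda_k$ with $k\equiv i\pmod Q$. If $d>0$ is not a power of two, then $1+D_d$ is nonzero, with lowest term $u^{\tp d}$. Finally, if $\lambda_h$ is the first nonzero entry of $\lambda$, then
\begin{equation}\label{eq:first}
c(i,j)=0\ \text{ for $i+j\le2h$},\qquad c(i,j)=\lambda_h\ \text{ for $i+j=2h+1$}.
\end{equation}
Hence $\ell=2h$ if $n>1$.

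We say that $(\lambda_j)_{j\ge n}$ is \emph{admissible (of type $n$)} if it is the diagonal of an algebra of type $n$. Rescaling $z$ and $e_n$ multiplies $\lambda$ by a nonzero scalar. Passing to a subalgebra of larger type discards an initial segment of $\lambda$. Every nonzero graded ideal of $L$ contains almost all $e_i$, and so $L$ is soluble precisely when $\lambda$ has finite support.

We will use the following test for derivations. Let $\partial$ be a homogeneous linear map of $M$ such that $[\partial,Z]$ is a derivation. Then $Z$ is a derivation of the alternating product
\begin{equation}\label{eq:defect}
(x,y)\mapsto[x,y]\partial+[x\partial,y]+[x,y\partial].
\end{equation}
Hence the structure constants of this product form a table. Consequently, $\partial$ is a derivation as soon as the product vanishes on all pairs $(e_i,e_{i+1})$, or on all pairs $(e_i,e_{i+2})$. In particular,
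\begin{equation}\label{eq:Zm}
\text{$Z^m$ is a derivation of $M$ if and only if $D_m\lambda=\lambda$.}
\end{equation}

\subsection{The Jacobi identity}

\begin{lemma}\label{lemma:operators}
Let $c$ be a table with diagonal $\lambda$. Let $Z$ and $U_j$, for $j\ge n$, be linear operators such that $[U_j,Z]=U_{j+1}$. Then $[U_j,U_k]=c(j,k)U_{j+k}$ for all $j,k$ if and only if each $U_j^2+\lambda_jU_{2j}$ commutes with $Z$.
\end{lemma}

\begin{proof}
Set $K_{j,k}=[U_j,U_k]+c(j,k)U_{j+k}$. Then $K_{j,j}=0$ and $[K_{j,k},Z]=K_{j+1,k}+K_{j,k+1}$. By induction on $k-j$, all $K_{j,k}$ vanish if all $K_{j,j+1}$ do. Finally, $K_{j,j+1}=[U_j^2+\lambda_jU_{2j},Z]$.
\end{proof}

Let $E_j$ be the map $e_i\mapsto c(i,j)e_{i+j}$ on $M$.

\begin{prop}\label{prop:square}
A sequence $\lambda$ is admissible if and only if there are scalars $\mu_j$ such that $E_j^2=\lambda_jE_{2j}+\mu_jZ^{2j}$, that is,
\begin{equation}\label{eq:square}
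c(i,j)\,c(i+j,j)=\lambda_j\,c(i,2j)+\mu_j\qquad\text{for all $i,j\ge n$.}
\end{equation}
In that case $\mu_j=\lambda_j\,c(j,2j)$, and $\mu_j(1+D_{2j})\lambda=0$.
\end{prop}

\begin{proof}
We have $[E_j,Z]=E_{j+1}$, and the Jacobi identity on $M$ reads $[E_j,E_k]=c(j,k)E_{j+k}$. A map of degree $2j$ commutes with $Z$ precisely when it is a multiple of $Z^{2j}$. Hence Lemma~\ref{lemma:operators} gives the first assertion. Setting $i=j$ gives the value of $\mu_j$. The square of a derivation is a derivation, so $\mu_jZ^{2j}$ is one, and~\eqref{eq:Zm} applies.
\end{proof}

\subsection{Three operations}\label{subsec:operations}
Let $\lambda$ be admissible of type $n$.

Adding $\delta\neq0$ to $\lambda_n$ adds $\delta Z^n$ to the action of $e_n$ on the $e_i$ with $i>n$. It does not affect the ideal spanned by $z$ and those $e_i$. By~\eqref{eq:Zm} the new sequence is admissible if and only if
\begin{equation}\label{eq:translate}
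\bigl((1+D_n)\lambda\bigr)_j=0\qquad\text{for all $j>n$.}
\end{equation}
We then call it a \emph{proper translate} of $\lambda$. The condition always holds if $n$ is a power of two.

The \emph{deflation} of $\lambda$ is given by $\lambda^\downarrow_j=\lambda_{2j}$. Its table is $c(2i,2j)$, and so it is admissible of type $\lceil n/2\rceil$.

The \emph{inflation} of $\lambda$ is given by $\lambda^\uparrow_{2j}=\lambda_j$ and $\lambda^\uparrow_{2j-1}=0$ for $j\ge n$. It is admissible of type $2n-1$. Indeed, consider the Lie algebra $M\otimes F[x]/(x^2)$, give $e_j\otimes x$ and $e_j\otimes1$ degrees $2j-1$ and $2j$, and let $z$ act as $1\otimes d/dx+Z\otimes x$.

Start from the zero sequence of type $1$, and alternate translation and inflation. This produces every finitely supported sequence whose support consists of powers of two. Each instance of the Jacobi identity involves only finitely many $\lambda_j$. Hence \emph{every sequence supported on the powers of two is admissible}.

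\section{Constituents and periodic diagonals}\label{sec:constituents}

Let $n=1$ and $\lambda\ne0$, and assume $\lambda_1=0$. Set $\alpha_i=c(i,1)$, so that $e_1+\alpha_iz$ spans the two-step centralizer $C_{L_1}(L_i)$ for $i>1$. If $i_1<i_2<\cdots$ are the indices with $\alpha_i\ne0$, then the \emph{constituent lengths} are $i_1,i_2-i_1,i_3-i_2,\dots$.

The first assertion of the next theorem is~\cite[Theorem~5.5]{CMN}. The rest is Jurman's classification~\cite{Jur05} of the non-inflated algebras of type $1$. By~\cite[Proposition~7.4]{CMN} those are the algebras having a constituent of odd length. The lengths are recorded in this form in~\cite[Section~4]{CN} and~\cite[Section~2]{Jur10}. Exponents denote repetition.

\begin{thm}[\cite{CMN,Jur05}]\label{thm:Jurman}
In a non-metabelian algebra of type $1$ over $F$, the length of the first constituent is a power of two. If some constituent has odd length, then there are only two distinct two-step centralizers, and the constituent lengths are as in one of the following cases, where $r=B/A$:
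\begin{itemize}
\item[(1)] $2A,\bigl(A^{r-2},2A-1,(A^{r-2},2A)^{G/B-1}\bigr)^\infty$, with $2\le A<B\le G$;
\item[(2)] $2A,A^{r-2},2A-1,(A^{r-2},2A)^\infty$, with $2\le A<B$;
\item[(3)] $P,P-1,\bigl(P^{2G/P-2},(P-1)^2\bigr)^\infty$, with $4\le P<G$.
\end{itemize}
All these cases occur.
\end{thm}

These are the Albert--Frank--Shalev algebras, their soluble limits, and the Bi-Zassenhaus loop algebras. Having only two centralizers they are uncovered, and we may assume that all nonzero $\alpha_i$ equal $1$.

\subsection{Their diagonals}
By Equation~\eqref{eq:D} we have $\alpha_i=\sum_{2j\le i}\binom{i-j-1}{j-1}\lambda_j$. With $u=s^2+s$ this says
\[
\Lambda:=\sum_j\lambda_ju^{-j}=\sum_i\alpha_is^{-i}\qquad\text{in $F[[s^{-1}]]$.}
\]
Set $\tau_Q=s+s^Q=\sum_{X<Q}u^X$, and
\[
\theta=s^{-2A}+s^{-3A}+\dots+s^{-B}=\frac{\tau_A+\tau_B}{u^As^B}.
\]
Summing geometric series, in the three cases of Theorem~\ref{thm:Jurman} we find
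\begin{align}
\Lambda&=\theta\,\frac{1+s(s^{-B}+s^{-2B}+\dots+s^{B-G})}{1+s^{1-G}}
=\frac{\tau_A+\tau_B}{u^{A+B}}\Bigl(1+\tau_B+\frac u{\tau_G}\Bigr),\label{eq:case1}\\
\Lambda&=\theta\Bigl(1+\frac s{1+s^B}\Bigr)=u^{-A}+u^{-B}D_{B-A+1},\label{eq:case2}\\
\Lambda&=\frac{s^{-P}+s(s^{-2P}+s^{-3P}+\dots+s^{-2G})}{1+s^{2-2G}}
=\frac1{u^P}\Bigl(1+\tau_P+\frac{u\tau_P}{\tau_G^2}\Bigr).\label{eq:case3}
\end{align}

Suppose that a sequence $\lambda$ is ultimately periodic. Then $\lambda=\lambda^*+\pi$, where the \emph{periodic part} $\lambda^*$ is a periodic sequence defined on all of $\Z$, and the \emph{finite part} $\pi=(\pi_j)_{j\ge n}$ has finite support.

The table $c^*$ of $\lambda^*$ is defined on $\Z^2$. Let $s$ act on it by shifting the first argument. Then $1+s$ shifts the second argument, and $u$ shifts both. The function $\bigl(\varphi_0(u)+s\varphi_1(u)\bigr)c^*$ takes the value $\bigl(\varphi_1(u)\lambda^*\bigr)_i$ at $(i,i)$. It follows that the annihilator of $c^*$ in $F[s]$ is generated by $\omega(s^2+s)$, where $\omega(u)$ is the minimal polynomial of $\lambda^*$. Now $\omega$ divides some $u^k+1$, which in turn divides some $s^T+1$. Hence $c^*$ is periodic in each argument. By the \emph{period} $T$ we always mean the least positive integer with $c^*(i+T,j)=c^*(i,j)$ for all $i,j$.

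If $\lambda$ is admissible, then $c^*$ satisfies the Jacobi identity for large indices, and hence for all indices. Thus $c^*$ defines a Lie algebra $M^*=\bigoplus_{i\in\Z}Fe_i$, and $(\lambda^*_j)_{j\ge1}$ is admissible of type $1$. In this situation we call $\lambda^*$ admissible as well. We call $\lambda^*$ \emph{inflated} if it vanishes at all odd indices.

Let $G\ge4$, and let $\zeta$ be the periodic part of the sequence of coefficients of $u^{-j}$ in $u/\tau_G$. As a polynomial in $u$, $\tau_G$ induces the trace map of $\F_G$ over $\F_2$, and has derivative $1$. Partial fractions give
\[
\zeta_j=\sum_{w\in\F_G^*}\bigl(1+\tau_G(w)\bigr)w^j.
\]
Hence $\zeta_j=1$ if $-j$ is congruent to one of $0,1,2,4,\dots,G/2$ modulo $G-1$, and $\zeta_j=0$ otherwise. Define
\begin{align*}
\AF(A,B,G)&=u^{-A-B}(\tau_A+\tau_B)\zeta&&\text{for $1\le A<B<G$,}\\
\BZ(P,G)&=u^{-P-1}\tau_P\,\zeta^\uparrow&&\text{for $4\le P<G$.}
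\end{align*}
These are the periodic parts in Equations~\eqref{eq:case1} and~\eqref{eq:case3}, where the case $B=G$ of the former gives $\AF(1,A,G)$.

The roots of $\omega(s^2+s)$ can be read off the denominators. For $\AF$ they are the elements of $\F_G$ outside the proper subfield $\{\xi:\xi^A=\xi^B\}$, and they are simple. For $\BZ$ they lie in $\F_G$ and have multiplicity at most two, with every element outside the proper subfield $\{\xi:\xi^P=\xi\}$ a double root. Hence
\[
T=G-1\ \text{ for $\AF$},\qquad T=2G-2\ \text{ for $\BZ$}.
\]
Inflating any of these sequences, once or repeatedly, squares $\omega$ and doubles $T$ each time.

The entry of $\AF$ at $j$ counts modulo two the pairs $(X,\varepsilon)$ with $j\equiv A+B-X-\varepsilon\pmod T$, where $A\le X<B$ and $\varepsilon\in\{0,1,2,4,\dots,G/2\}$. The pairs with $A\le\varepsilon<B$ and $\varepsilon\ne X$ cancel each other, and those with $\varepsilon\in\{0,X\}$ telescope. Hence the support of $\AF$ in the interval $[1,T]$ consists of
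\begin{equation}\label{eq:suppAF}
\begin{aligned}
&A,\quad B,\\
&A+B-X-Y&&\text{for $Y<A\le X<B$,}\\
&T+A+B-X-Y&&\text{for $A\le X<B\le Y<G$.}
\end{aligned}
\end{equation}
The numbers in the second line lie strictly between $B/2$ and $B$. Those in the third line lie strictly between $G/2$ and $G$. In the same way, the support of $\BZ$ in $[1,T]$ consists of
\begin{equation}\label{eq:suppBZ}
\begin{aligned}
&1,\quad P-1,\quad P,\quad P-X,\quad T+P-Y,\quad T+P+1-X-Y,\\
&\text{for $2\le X<P\le Y\le G$.}
\end{aligned}
\end{equation}
Here the element following $P$ is $G+P/2-1$. Neither $\AF$ nor $\BZ$ is inflated.

\begin{prop}\label{prop:type1}
An admissible sequence of type $1$ is supported on the powers of two or is ultimately periodic. Up to a scalar factor, every nonzero admissible periodic sequence is obtained from some $\AF$ or $\BZ$ by inflating zero or more times.
\end{prop}

\begin{proof}
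Suppose the support of $\lambda$ contains indices $j$ which are not powers of two, and let $R$ be the least value of $\tp j$ among those. Then almost all of the support consists of multiples of $R$. The sequence $(\lambda_{Rj})_{j\ge1}$ is admissible, and remains so when we change its first entry to zero. It then still has a nonzero entry of odd index. Since $du/ds=1$, its series $\Lambda$ has nonzero derivative with respect to $s$. Thus $\alpha_i\neq0$ for some odd $i$, and some constituent has odd length. By Theorem~\ref{thm:Jurman}, $\Lambda$ is a multiple of one of~\eqref{eq:case1}--\eqref{eq:case3}. Both assertions follow.
\end{proof}

The first assertion holds for every type. This is the key step of the classification, and we prove it in Section~\ref{sec:periodic}.

\begin{thm}\label{thm:periodic}
Every admissible sequence is supported on the powers of two or is ultimately periodic.
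\end{thm}

\subsection{Derivations and the centroid}
A sequence annihilated by a nonzero polynomial in $\F_2[u]$ is ultimately periodic. Together with Equation~\eqref{eq:translate} and the lowest term of $1+D_n$, this gives the following criterion.

\begin{lemma}\label{lemma:translates}
Suppose $n$ is not a power of two. An admissible sequence of type $n$ has proper translates if and only if it is ultimately periodic, $\pi_j=0$ for $j>n+\tp n$, and $Z^n$ is a derivation of $M^*$.\qed
\end{lemma}

\begin{lemma}\label{lemma:powers}
Let $\lambda^*\neq0$ be admissible and periodic, and let $m>0$. If $\lambda^*$ is inflated, assume that $m$ is odd. Then $Z^m$ is a derivation of $M^*$ if and only if $m$ is congruent to a power of two modulo $T$.
\end{lemma}

\begin{proof}
The condition is sufficient because $c^*(i,i+Q)=\lambda^*_i$. Conversely, suppose $D_m\lambda^*=\lambda^*$. Note that $s^{m-1}=D_m+(1+s)D_{m-1}$.

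Let $\lambda^*$ be inflated. We have $D_m=D_{m+1}+uD_{m-1}$ with $D_{m\pm1}\in\F_2[u^2]$, and so the entries of odd index give $D_{m-1}\lambda^*=0$. Hence $s^{m-1}c^*=c^*$, which means $m\equiv1\pmod T$.

Now let $\lambda^*$ be $\AF$ or $\BZ$. Then $(1+\xi)^m=1+\xi^m$ for all $\xi\in\F_G$ outside a proper subfield $K$. Hence $(x+y)^m=x^m+y^m$ whenever $x,y\in\F_G$ are linearly independent over $K$. If instead $x$ and $y$ lie on one $K$-line, choose $w$ outside that line. Then
\[
(x+y)^m+w^m=(x+y+w)^m=x^m+(y+w)^m=x^m+y^m+w^m.
\]
So $x\mapsto x^m$ is additive on $\F_G$, and therefore $m$ is congruent to a power of two modulo $G-1$. This settles $\AF$, and also $\BZ$ when $m$ is even. For $\BZ$ and odd $m$, the derivative $D_{m-1}$ of $1+D_m$ with respect to $s$ vanishes at a generator $\xi$ of $\F_G^*$. Hence $\xi^{m-1}=1$, and $m\equiv1\pmod T$.
\end{proof}

The \emph{centroid} of $M^*$ consists of the linear maps $\gamma$ with $[x,y]\gamma=[x\gamma,y]$. It contains $Z^m$ precisely when $T$ divides $m$. The commutator of a derivation and an element of the centroid lies in the centroid. A derivation followed by an element of the centroid is a derivation. In particular, $e_i\mapsto ie_{i+m}$ is a derivation whenever $T$ divides $m$.

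\begin{lemma}\label{lemma:centroid}
Let $\lambda^*\neq0$ be admissible and periodic. If $e_i\mapsto(i+b)e_{i+m}$ lies in the centroid of $M^*$, where $b\in F$, then $b=1$ and $\lambda^*$ is inflated.
\end{lemma}

\begin{proof}
The commutator of this map with $Z$ is $Z^{m+1}$, so $T$ divides $m+1$. Hence $(i+k+b)c^*(i,k)=(i+b)c^*(i-1,k)$. Taking $k=i-1$ and $k=i$ gives $(1+b)\lambda^*_{i-1}=0$ and $(i+b)\lambda^*_{i-1}=0$ for all $i$.
\end{proof}

\section{Polynomial arguments}\label{sec:polynomials}

A function $f\colon\Z\to F$ is a \emph{polynomial function} of degree $d$ if it is a linear combination of $\binom i0,\dots,\binom id$ which involves $\binom id$. Binomial coefficients with negative lower entry are zero. A polynomial function of degree less than $Q$ has period $Q$.

Set $(\Delta f)(i)=f(i)+f(i+1)$. For $j>0$ the lowest term of $1+(1+\Delta)^j$ is $\Delta^{\tp j}$. Hence $f(i)+f(i+j)$ has degree $\deg f-\tp j$, and vanishes if this number is negative. We also note that, in $F$,
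\begin{equation}\label{eq:binom}
\binom xd\binom{x-d}d=\binom x{2d}\binom{2d}d=0\qquad\text{for $x\in\Z$ and $d>0$.}
\end{equation}

Let $\pi=(\pi_j)_{j\ge n}$ have finite support. If $\pi\neq0$ we denote by $N$ the largest index in its support. There are unique polynomial functions $f_j$, for $j\ge n$, which vanish for large $j$ and satisfy
\[
\Delta f_j=f_{j+1},\qquad f_j(j)=\pi_j.
\]
We have $f_N=\pi_N$, and $f_j$ has degree $N-j$ for $j\le N$. The function $f_j(i)+f_i(j)$ satisfies Equation~\eqref{eq:pascal} and has diagonal $\pi$, so it is the table of $\pi$. Let $\partial_j$ be the map $e_i\mapsto f_j(i)e_{i+j}$, for $i\in\Z$. Then $[\partial_j,Z]=\partial_{j+1}$.

\begin{prop}\label{prop:criterion}
An ultimately periodic sequence $\lambda=\lambda^*+\pi$ is admissible if and only if $\lambda^*$ is admissible and, for each $j\ge n$, the map $\partial_j$ is a derivation of $M^*$ and
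\begin{equation}\label{eq:poly}
f_j(i)f_j(i+j)+\lambda_jf_{2j}(i)\quad\text{is independent of $i$.}
\end{equation}
\end{prop}

\begin{proof}
Suppose $\lambda$ is admissible, and let $E_j^*$ be the adjoint maps of $M^*$. On the $e_i$ with $i$ large we have $E_j=E_j^*+\partial_j$, and there the products of $M$ and $M^*$ agree. Hence $\partial_j$ satisfies the Leibniz rule for large indices, and for all indices by periodicity. Consequently $[E_j^*,\partial_j]=\pi_jE^*_{2j}$. On the $e_i$ with $i$ large we therefore have
\[
E_j^2+\lambda_jE_{2j}=\bigl((E_j^*)^2+\lambda_j^*E^*_{2j}\bigr)+\bigl(\partial_j^2+\lambda_j\partial_{2j}\bigr).
\]
Now Proposition~\ref{prop:square} and periodicity give~\eqref{eq:poly}.

Conversely, let $c$ be the table of $\lambda$. Condition~\eqref{eq:poly} and Lemma~\ref{lemma:operators} give $[\partial_j,\partial_k]=c(j,k)\partial_{j+k}$. In the semidirect sum of $M^*$ and $\Der M^*$, the elements $\tilde e_j=e_j+\partial_j$ then satisfy $[\tilde e_j,Z]=\tilde e_{j+1}$ and $[\tilde e_j,\tilde e_k]=c(j,k)\tilde e_{j+k}$.
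\end{proof}

The last paragraph is modelled on the construction in~\cite[Section~6]{MU}, where the role of $M^*$ is played by an abelian Lie algebra.

If $2j\ge N$ then $f_{2j}$ is constant, and~\eqref{eq:poly} says that $f_j(i)f_j(i+j)$ is constant. We now solve these conditions, which are unaffected by rescaling $\pi$.

\begin{lemma}\label{lemma:upper}
Suppose $\pi_N=1$. Let $k$ be an integer with $n\le k<N\le2k$, and let $P\le N-k<2P$. Then $f_j(i)f_j(i+j)$ is independent of $i$ for every $j\ge k$ if and only if $2P$ divides $N$ and there are $a\in\Z$ and $b\in F$ such that
\begin{equation}\label{eq:upper}
f_{N-d}(i)=\binom{i+a}d+b\binom{i+a}{d-P}\qquad\text{for $0\le d\le N-k$.}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $d=N-k$, and so only need to examine the condition for $j=k$. Write $x=i+a$. If $d=1$ then $f_k(i)=i+b$, and $(i+b)(i+k+b)$ is constant precisely when $k$ is odd.

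Let $d=P>1$. By induction $P$ divides $N$, and
\[
f_k(i)=\binom xP+b'\binom x{P/2}+b
\]
for some $b',b\in F$. Hence $f_k(i+k)=f_k(i)+k/P$. As $f_k^2$ is not constant, $k/P$ must be odd, which means that $2P$ divides $N$. The product then equals $(b'^2+b')\binom x{P/2}+b^2+b$, and so it is constant precisely when $b'\in\F_2$. If $b'=1$ we replace $a$ with $a+P/2$, using $\binom{x+P/2}{t}=\binom xt+\binom x{t-P/2}$.

Let $P<d<2P$. By induction $f_k=r+\gamma$, where $\gamma\in F$ and $r$ is the right-hand side of~\eqref{eq:upper}. Lucas' theorem gives $r(i)=\binom x{d-P}\bigl(\binom xP+b\bigr)$. Since $k\equiv-(d-P)\pmod P$, Equation~\eqref{eq:binom} yields $r(i)r(i+k)=0$. Thus the product equals $\gamma\bigl(r(i)+r(i+k)\bigr)+\gamma^2$. Here $r(i)+r(i+k)$ has degree $d-\tp k=d-\tp d>0$. So the product is constant precisely when $\gamma=0$.
\end{proof}

The next lemma deals with the smaller values of $j$, in the only case we will need.

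\begin{lemma}\label{lemma:lower}
Let $\lambda=\pi$ be admissible of type $n>1$, with $N>2n$ and $\lambda_N=\lambda_{N-1}=1$. Then $N=2Q$ is a power of two, and the following hold.
\begin{itemize}
\item[(a)] For odd $j\ge n$ the function $f_j$ vanishes on the even integers. If also $j<Q$, then $\lambda_j=0$.
\item[(b)] For even $j$ with $n<j\le Q$ we have $f_j(j-1)=0$.
\item[(c)] The function $f_{Q+1}$ determines $\lambda_j$ for all $j>n$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:upper} with $k=\lceil N/2\rceil$. Then $2P$ divides $N$ and $N<4P$, so $N=2P$. We write $Q$ for this $P$. Because $\lambda_{N-1}=1$, the integer $a$ is even. Hence $f_{N-1}(i)=i$, and (a) holds for $j>Q$.

We continue by descending induction on odd $j<Q$, noting that $j\ge3$. As $\Delta^2f_j=f_{j+2}$, the function $f_j$ takes a constant value $\gamma$ on the even integers. By~\eqref{eq:poly} the function $\gamma f_j+\lambda_jf_{2j}$ is constant on the odd integers. Applying $\Delta^{2r}$ gives
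\[
\gamma f_{j+2r}(i)+\lambda_jf_{2j+2r}(i)=0\qquad\text{for odd $i$ and $r>0$.}
\]
Taking $j+2r=N-1$ yields $\gamma=0$. Taking $2j+2r=N$ then yields $\lambda_j=0$. This proves~(a).

For $j$ as in (b) we have $f_j(j-1)=\lambda_{j-1}+f_{j-1}(j)=0$. Finally, $f_{j+1}$ determines $f_j$ up to a constant, and for $n<j\le Q$ that constant is fixed by (a) or (b).
\end{proof}

\section{Construction of the exceptional algebras}\label{sec:exceptional}

\subsection{The soluble families}
Here $\lambda^*=0$, so Proposition~\ref{prop:criterion} only requires~\eqref{eq:poly}.

Let $m$ be odd with $0<m<q$, and set $f_j(i)=\binom{i-m-1}{q-j}$ for $j>m$. The corresponding diagonal is
\begin{equation}\label{eq:E}
\lambda_j=\binom{j-m-1}{q-j},\qquad\text{so that}\quad\sum_{j>m}\lambda_ju^{-j}=u^{-q}D_{q-m}.
\end{equation}
For $j<q$ we have $f_j(i)f_j(i+j)=0$ by Equation~\eqref{eq:binom}. Also, $\lambda_j=0$ if $2j\le q$, and $f_{2j}=0$ otherwise. Hence~\eqref{eq:poly} holds, and we obtain an algebra $E(q,m)$ of type $m+1$, with $\ell=q+m+1$. The family $\mathcal E$ consists of the subalgebras of type $n$ of the algebras $E(q,m)$, for $m<n<q/2$.

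The family $\mathcal F$ has as parameters an even integer $a$, a scalar $b\in F$, and integers $N$ and $P$ such that
\[
N\le2n,\qquad 2\le P\le N-n<2P,\qquad 2P\mid N.
\]
The diagonal vanishes past $N$, and is given by
\[
\lambda_{N-d}=\binom{a-d}d+b\binom{a-d}{d-P}\qquad\text{for $0\le d\le N-n$.}
\]
It is admissible by Lemma~\ref{lemma:upper}.

\subsection{The insoluble family}

\begin{lemma}\label{lemma:first_order}
Let $\lambda^*$ be $\AF(A,B,G)$ or $\BZ(P,G)$, let $N>0$ be even, and let $b\in F$. The map $\partial\colon e_i\mapsto(i+b)e_{i+N-1}$ is a derivation of $M^*$ if and only if $b=0$ and
\[
N\equiv1\pmod T\ \text{ for $\AF$},\qquad N\equiv P\pmod T\ \text{ for $\BZ$}.
\]
\end{lemma}

\begin{proof}
For $\AF$ the period is odd, so $[\partial,Z^T]=Z^{N-1+T}$. If $\partial$ is a derivation this lies in the centroid, whence $T$ divides $N-1$. Under that condition $e_i\mapsto ie_{i+N-1}$ is a derivation, while $Z^{N-1}$ is not one by Lemma~\ref{lemma:powers}. The assertion for $\AF$ follows.

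Consider $\BZ$. Because $[\partial,Z]=Z^N$, Lemma~\ref{lemma:powers} allows us to assume $N\equiv R\pmod T$ with $2\le R\le G$. Then $Z^N$ is a derivation, and we may test the product~\eqref{eq:defect} on the pairs $(e_i,e_{i+2})$. By Equation~\eqref{eq:pascalQ} we have
\[
c^*(i+N-1,i+2)+c^*(i,i+N+1)=c^*(i,i+N-1)=c^*(i,i+R-1).
\]
So $\partial$ is a derivation if and only if
\begin{equation}\label{eq:BZder}
b\lambda^*_i=(i+b)(D_{R-1}\lambda^*)_i\qquad\text{for all $i$.}
\end{equation}
Now $D_{R-1}=\tau_R/u=1+w_R$, where $w_R=\sum_{2\le X<R}u^{X-1}$ involves only odd powers of $u$. Also $\lambda^*=(1+w_P)\eta$, where $\eta=u^{-P}\zeta^\uparrow$ vanishes at odd indices and has a minimal polynomial of degree $G-2$. For odd $i$, Equation~\eqref{eq:BZder} therefore amounts to
\[
\bigl(w_P+(1+b)w_R\bigr)\eta=0.
\]
This polynomial has degree less than $G/2$, so it must be zero. As $w_P\neq0$, this means $b=0$ and $R=P$. For those values Equation~\eqref{eq:BZder} holds for even $i$ as well.
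\end{proof}

The family $\mathcal G$ consists of the algebras with diagonal $\lambda^*+\pi$ as in the following table. Here $\delta\in F^*$, and the entries of $\pi$ not shown are zero.
\[
\begin{array}{c|l|l|l}
&\lambda^*&\text{condition on $n$}&\pi\\ \hline
\mathcal G_1&\AF(A,B,G)&n\equiv G-1\pmod{2G-2}&\pi_n=\pi_{n+1}=\delta\\
\mathcal G_2&\BZ(P,G)&n\equiv P-1\pmod{2G-2}&\pi_n=\pi_{n+1}=\delta\\
\mathcal G_3&\AF(A,B,G)^\uparrow&n\equiv2G-2\pmod{4G-4}&\pi_n=\pi_{n+1}=\pi_{n+2}=\delta
\end{array}
\]

We verify the conditions of Proposition~\ref{prop:criterion}. For $\mathcal G_1$ and $\mathcal G_2$ we have $f_n(i)=\delta i$ with $n$ odd, so~\eqref{eq:poly} holds. Moreover $\partial_n$, and hence $\partial_{n+1}$, is a derivation by Lemma~\ref{lemma:first_order}.

For $\mathcal G_3$ we have $f_n(i)=\delta\binom i2$ and $f_{n+1}(i)=\delta i$ with $n\equiv2\pmod4$, so~\eqref{eq:poly} holds again. Write $\pi=(\delta,0,\delta)+(0,\delta,0)$, and note that the maps $\partial_j$ depend linearly on $\pi$. The first summand gives derivations, because together with $\lambda^*$ it comes from inflating a member of $\mathcal G_1$. The second gives the map $e_i\mapsto\delta ie_{i+n}$ and its commutator with $Z$. These are derivations because $T=2G-2$ divides $n$.

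\section{Proof of Theorem~\ref{thm:classification}}\label{sec:classification}

We have seen that all the algebras listed exist. Conversely, let $\lambda$ be admissible of type $n>1$. Let $\lambda'$ be obtained from $\lambda$ by changing all entries of odd index to zero. This is the restriction of $(\lambda^\downarrow)^\uparrow$ to $j\ge n$, and so it is admissible.

If $\lambda_j=0$ for all odd $j>n$, then $\lambda$ is a translate of $\lambda'$, and we are in case~(ii). (This translate can be proper only if $n$ is odd, where Lemma~\ref{lemma:powers} applies.) In the rest of this section we assume
\begin{equation}\label{eq:primitive}
\lambda_j\neq0\qquad\text{for some odd $j>n$.}
\end{equation}
By Theorem~\ref{thm:periodic} we may then write $\lambda=\lambda^*+\pi$, and Proposition~\ref{prop:criterion} applies.

\subsection{The periodic part is not inflated}\label{subsec:noninflated}
After rescaling, $\lambda^*$ is $\AF$ or $\BZ$. If $\pi=0$ or $N=n$ we are in case~(i). When $N=n$, Lemma~\ref{lemma:powers} applied to $\partial_n$ shows that $n$ is congruent to a power of two modulo $T$.

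Suppose $N>n$. Lemma~\ref{lemma:upper} with $k=N-1$ shows that $N$ is even. Lemma~\ref{lemma:first_order} then gives $f_{N-1}(i)=\pi_Ni$, whence $\pi_{N-1}=\pi_N$, together with a congruence for $N$.

Assume $n\le N-2$. Then $[\partial_{N-2},Z^T]$ lies in the centroid. It has the form $e_i\mapsto f(i)e_{i+N-2+T}$, with $f$ of degree $2-\tp T$. For $\AF$ this contradicts Lemma~\ref{lemma:centroid}. For $\BZ$ it implies $N\equiv2\pmod T$, contradicting $N\equiv P\pmod T$. Hence $n=N-1$, and the algebra belongs to $\mathcal G_1$ or $\mathcal G_2$.

\subsection{The periodic part is inflated}\label{subsec:inflated}
At first we allow $\lambda^*=0$. We claim that
\begin{equation}\label{eq:top}
4\mid N,\qquad n\le N-2,\qquad \pi_{N-1}=\pi_N.
\end{equation}
Write $\pi=\pi'+\pi''$, where $\pi'$ is supported on even indices and $\pi''$ on odd indices. Split $f_j=f_j'+f_j''$ and $\partial_j=\partial_j'+\partial_j''$ accordingly. Then $\lambda'=\lambda^*+\pi'$.

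Let $j+1$ be the largest index in the support of $\pi''$. Then $j$ is even, and $j\ge n$ by~\eqref{eq:primitive}. With $\delta=\pi_{j+1}$ we have $f''_j(i)=\delta i$ and $f''_{2j}=0$. Comparing~\eqref{eq:poly} for $\lambda$ and for $\lambda'$, we see that
\[
\delta i\bigl(f'_j(i)+f'_j(i+j)+\delta\bigr)
\]
is independent of $i$, and hence is zero. Thus $f'_j(i)+f'_j(i+j)=\delta$ for odd $i$.

The table of $\pi'$ vanishes when both arguments are odd. Hence $f'_{j+1}(i)=0$ for large odd $i$, and so for all odd $i$. Therefore $f'_j(i+1)=f'_j(i)$ for odd $i$, and $f'_j(i)+f'_j(i+j)=\delta$ holds for all $i$. Consequently $f'_j$ has degree $\tp j$, and so $N=j+\tp j$.

Now apply Lemma~\ref{lemma:upper} with $k=j$ and $P=\tp j$. It gives $\delta=\pi_N\binom{j+1+a}{P-1}$. As $\delta\ne0$ and $P-1$ is odd, $a$ is even. Hence $f_{N-1}(i)=\pi_Ni$ and $\pi_{N-1}=\pi_N$. By the choice of $j$ we have $j=N-2$, and so $P=2$. This proves~\eqref{eq:top}.

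Suppose now that $\lambda^*\neq0$, so that $T$ is even. Proposition~\ref{prop:criterion}, applied to $\lambda$ and to $\lambda'$, shows that $\partial''_{N-1}=\pi_NZ^{N-1}$ is a derivation of $M^*$. By Lemma~\ref{lemma:powers}, $T$ divides $N-2$. Hence $T\equiv2\pmod4$, and after rescaling $\lambda^*=\AF(A,B,G)^\uparrow$.

If $n\le N-3$, then
\[
f_{N-3}(i)+f_{N-3}(i+T)=(\Delta^2f_{N-3})(i)=\pi_Ni.
\]
So the element $[\partial_{N-3},Z^T]$ of the centroid contradicts Lemma~\ref{lemma:centroid}. Hence $n=N-2$, an odd multiple of $T\ge6$. Finally, Subsection~\ref{subsec:noninflated} applied to $\lambda^\downarrow$ gives $\pi_n=\pi_{n+2}$. The algebra belongs to $\mathcal G_3$.

\subsection{The periodic part is zero}\label{subsec:soluble}
By~\eqref{eq:top} we may assume $\lambda_N=\lambda_{N-1}=1$. If $N\le2n$, then Lemma~\ref{lemma:upper} with $k=n$ shows that the algebra belongs to $\mathcal F$.

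Suppose $N>2n$. By Lemma~\ref{lemma:lower} we have $N=q=2Q$. Lemma~\ref{lemma:upper} gives $f_{Q+1}(i)=\binom{i+a}{Q-1}$ with $a$ even. This depends only on $a$ modulo $Q$, so we may take $a=-m-1$ with $m$ odd and $0<m<Q$. Thus $\lambda$ has the same function $f_{Q+1}$ as $E(q,m)$. We distinguish three cases.

If $m<n$, then Lemma~\ref{lemma:lower}(c) shows that we are in case~(iii).

If $m+1=A$ is a power of two, consider the algebra of type $1$ given by Equation~\eqref{eq:case2} with $B=q$. By Equation~\eqref{eq:E} its diagonal agrees with that of $E(q,m)$ past $A\le Q$. So it has the same $f_{Q+1}$, and by Lemma~\ref{lemma:lower}(c) we are in case~(i).

Otherwise $k=m+1$ is not a power of two, and $n<k<Q$. By Lemma~\ref{lemma:lower}(c) the subalgebra of type $k$ is a translate of $E(q,m)$. The latter has no proper translates, by Lemma~\ref{lemma:translates}, because $q>k+\tp k$. Hence $f_k(k-1)=\binom{-1}{q-k}=1$, contradicting Lemma~\ref{lemma:lower}(b).

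This completes the proof of Theorem~\ref{thm:classification}.

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Take the member of $\mathcal G_2$ with $G=q/2$, $n=P-1$ and $\delta=1$. By~\eqref{eq:suppBZ} the first nonzero entry of its diagonal has index $G+P/2-1$, so $\ell=q+P-2$. Suppose it is a translate of a subalgebra of an algebra of type $1$. Then the latter has a subalgebra of type $2$ with periodic part $\BZ(P,G)$ and $N=P\ge4$. Subsection~\ref{subsec:noninflated} excludes this.
\end{proof}

\section{Proof of Theorem~\ref{thm:length}}\label{sec:length}

\subsection{All the lengths occur}
Passing to a subalgebra of type $n\le\ell/2$ does not change $\ell$, and inflation doubles both $\ell$ and $n-1$. Hence it suffices to realize~(a), to realize~(b) with $m$ odd and $n=m+1$, and to realize~(c) with $R=1$ and $n=q-C+B$.

For (a) take a diagonal whose only nonzero entry has index $q/2$. For (b) take $E(q,m)$. For (c) consider $\AF(A,B,q)$. By~\eqref{eq:suppAF} its support contains
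\[
h=q-1+A+B/2-C/2.
\]
If $C<q$, the preceding element of the support is $q-1+B-C=n-1$, and we take the restriction to $j\ge n$. If $C=q$, the preceding element is $B=n$. As this is a power of two, we may restrict to $j\ge n$ and change $\lambda_n$ to zero by a translation. In both cases the first constituent has the required length $2h$.

\subsection{Excluding all other lengths}
Let $\lambda_h$ be the first nonzero entry of the diagonal, so that $\ell=2h$. We may assume that $h$ is not a power of two. With $R=\tp h$, the sequence $(\lambda_{Rj})$ is admissible of type $n'=\lceil n/R\rceil$, and its first nonzero entry has odd index $h/R>1$. Theorem~\ref{thm:Jurman} shows that $n'>1$. For an integer $m$, the inequality $m<n'$ is equivalent to $Rm<n$. Hence (b) or (c) for this sequence implies the same for $\lambda$, and we may assume that $h$ is odd.

Let $q/2<h<q$, and set $d=q-h$, an odd number. If $h-n\le d$, then (b) holds with $m=2h-q-1$. So we assume
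\begin{equation}\label{eq:gap}
h-n>d,
\end{equation}
and prove (c). Note that $\lambda_n=\lambda_{n+1}=0$, and that~\eqref{eq:primitive} holds.

Suppose first that $\lambda^*=0$. We claim that $N\le q$. If $N>2n$, then $N$ is a power of two and $N/2<h<N$ by Lemma~\ref{lemma:lower}, so $N=q$. If $N\le2n$, then $N-\tp N<n<q$. In that case $q<N$ would imply that $\tp N$ does not divide $q$, whence $q\le N/2\le n$, which is false. This proves the claim. By~\eqref{eq:gap} the odd number $j=2h-N-1$ is now at least $n$. Equation~\eqref{eq:first} gives
\[
f_j(N+2)=c(N+2,j)=\lambda_h\ne0.
\]
However, $f_j$ vanishes on the even integers, by Lemma~\ref{lemma:lower}(a), or by Equation~\eqref{eq:upper} with $a$ and $P$ even. This is a contradiction.

The algebras of $\mathcal G_3$ have $\lambda_{n+1}\neq0$. So we are in the situation of Subsection~\ref{subsec:noninflated}, and $h$ lies in the support of $\lambda^*$, which we may take to be $\AF$ or $\BZ$. Let $\bar h\in[1,T]$ be the residue of $h$ modulo $T$, and let $\bar d$ be the distance from $\bar h$ to the next larger power of two. No integer strictly between $\bar h$ and $\bar h+\bar d$ is congruent to $q$ modulo $T$. Hence
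\begin{equation}\label{eq:dbar}
\bar d\le d<h-n.
\end{equation}

For an algebra of $\mathcal G_1$, the condition $\lambda_{n+1}=0$ forces $\lambda^*_1\neq0$. Thus $A=1$, $\bar h=B$, and $h-n=B=\bar d$. For an algebra of $\mathcal G_2$ we have $\bar h=G+P/2-1$ and $h-n=\bar d-1$. Both contradict~\eqref{eq:dbar}.

Hence $\lambda_j=\lambda_j^*$ for $j>n$, and also for $j=n$ unless $n$ is congruent to a power of two modulo $T$. This gives the following rule. \emph{If $g>0$ and $\lambda^*_{\bar h-g}\neq0$, then $h-n\le g$. The inequality is strict unless $\bar h-g$ is congruent to a power of two modulo $T$.}

Let $\lambda^*=\BZ$, so that $\bar h$ is odd, and refer to~\eqref{eq:suppBZ}. If $\bar h$ is $1$ or $P-1$, we may take $g=1$. Otherwise $\bar h=T+P+1-X-Y$ and $\bar d=X+Y-P+1$. If $2X<P$ we take $g=X$. If $2X=P$ we take $g=\bar d$ when $Y<G$, and $g=\bar d-2$ when $Y=G$. In each case $g\le\bar d$, contradicting~\eqref{eq:dbar}.

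Let $\lambda^*=\AF$, and refer to~\eqref{eq:suppAF}. If $\bar h$ is $A$ or $B$, then $\lambda^*_0\neq0$ allows $g=\bar h=\bar d$, a contradiction.

Suppose $\bar h=A+B-X-Y$ is in the second line, so that $\bar d=X+Y-A$. If $2Y<A$ we take $g=Y$. If $2Y=A$ and $2X=B$ we take $g=\bar h-A=\bar d$. If $2Y=A$ and $2X<B$ we take $g=\bar d+1$. In this last case $\bar h-g=A+B-2X-1$ is again in the second line, so the inequality is strict. Each case gives $h-n\le\bar d$, a contradiction.

Thus $\bar h=T+A+B-X-Y$ is in the third line, and $\bar d=X+Y-A-B+1$. If $2X<B$, then $g=X$ gives $h-n<X$, and~\eqref{eq:dbar} forces $Y=B$. In this case set $Y'=2X$. If $2X=B$, set $Y'=Y$. Here we take $\bar h-g=T+B-2Y$ when $2Y<G$, and $\bar h-g=B$ when $2Y=G$. Either choice gives $h-n\le Y+A-X-1$. In all cases we obtain
\[
A\le X<Y'<G,\qquad \bar d=Y'-X-A+1,\qquad h-n\le\bar d+2A-2.
\]

Now~\eqref{eq:dbar} shows that $A\ge2$. Hence $\bar d$ is odd, and $1+d-\bar d$ is an odd number in $[1,T]$. This number is congruent modulo $T$ to $\bar h+d$, and so to $q$. Therefore it equals $1$, and $d=\bar d$. We conclude
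\[
\ell=2q-2Y'+2X+2A-2,\qquad n\ge q-2Y'+2X.
\]
Also $q\ge G\ge2Y'$, because $h\ge\bar h>G/2$. This is (c), with $R=1$ and with $2X$ and $2Y'$ in the roles of $B$ and $C$. The proof of Theorem~\ref{thm:length} is complete.

\section{Proof of Theorem~\ref{thm:periodic}}\label{sec:periodic}

\subsection{A reduction}
We use induction on the type $n$, the case $n=1$ being Proposition~\ref{prop:type1}. Let $\lambda$ be admissible of type $n>1$ and not ultimately periodic. By Proposition~\ref{prop:square},
\begin{equation}\label{eq:mu}
\mu_j=0\qquad\text{unless $j$ is a power of two.}
\end{equation}

The inductive hypothesis applies to $\lambda^\downarrow$. Suppose $\lambda^\downarrow$ is ultimately periodic with a nonzero periodic part $\lambda^*$, of period $T$. By Proposition~\ref{prop:type1}, \eqref{eq:suppAF} and~\eqref{eq:suppBZ}, we have $\lambda^*_R\neq0$ for some power of two $R$. For all large $j\equiv R\pmod T$ we then get
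\[
\mu_{2j}=\lambda_{2j}\,c(2j,4j)=\lambda^*_R\,c^*(R,2R)=(\lambda_R^*)^2\neq0,
\]
contradicting~\eqref{eq:mu}. Hence $\lambda^\downarrow$ has finite support or is supported on the powers of two. In either case, for large $j$,
\begin{equation}\label{eq:even}
\lambda_j=0\qquad\text{if $j$ is even and not a power of two.}
\end{equation}

We will show that $\lambda_j=0$ for all large odd $j$. This implies the theorem. Indeed, if the support of $\lambda$ contained indices other than powers of two, there would then be a largest one, say $k$. The sequence $(\lambda_j)_{j\ge k}$ would be a proper translate of a sequence supported on the powers of two, which is admissible by Subsection~\ref{subsec:operations}. By Lemma~\ref{lemma:translates}, $\lambda$ would be ultimately periodic.

The inductive hypothesis is no longer needed, and we may pass to a subalgebra of larger type. Thus, we assume that $n>2$, that $n\equiv2\pmod4$, and that~\eqref{eq:even} holds for all $j\ge n$. All congruences below are modulo four. For $j\equiv k\equiv2$ we have $\lambda_k=0$ and $c(j,k)=0$. Hence
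\begin{equation}\label{eq:commute}
E_k^2=0\quad\text{and}\quad E_jE_k=E_kE_j\qquad\text{for $j\equiv k\equiv2$.}
\end{equation}

\subsection{Finding a nonzero product}
We claim that $c(a+1,b)\neq0$ for some $a\equiv b\equiv2$. Suppose not, so that $c(i,k)=0$ whenever $k\equiv2$ and $i\equiv2$ or $3$.

Let $J>n$ be a multiple of four. Since $D_5=1+u+u^2$, the equation $c(J-2,J+3)=0$ gives $\lambda_{J-1}=\lambda_J$. For multiples of four $i>n$, set
\[
\phi_i=c(i,J-2),\qquad\psi_i=c(i+1,J-2),\qquad\chi_i=\phi_i+\psi_i.
\]
Equation~\eqref{eq:pascal} yields the following values of $c$.
\[
\begin{array}{c|cccc}
&i-2&i-1&i&i+1\\ \hline
J-2&0&0&\phi_i&\psi_i\\
J-1&0&\phi_i&\chi_i&\psi_i\\
J&\phi_i&\psi_i&\phi_i&\psi_i\\
J+1&\chi_i&\chi_i&\chi_i&\psi_i+\phi_{i+4}
\end{array}
\]
The same table with $2J$ in place of $J$ shows that $c(i,2J-2)=c(i,2J)$. We apply Equation~\eqref{eq:square} to the pairs $(i,J-1)$, $(i,J)$ and $(i-2,J+1)$. Using~\eqref{eq:mu} we obtain
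\begin{align}
\chi_i\phi_{i+J}&=\lambda_J\,c(i,2J),\label{eq:A}\\
\phi_i\phi_{i+J}&=\lambda_J\,c(i,2J)+\mu_J,\label{eq:B}\\
\chi_i\chi_{i+J}&=0.\label{eq:C}
\end{align}

Assume $\lambda_J\neq0$, and rescale so that $\lambda_J=1$. By~\eqref{eq:even}, $J$ is a power of two. Hence $\mu_J=1$ and $c(i,2J)=\phi_i+\phi_{i+J}$. Equations~\eqref{eq:A} and~\eqref{eq:B} now give
\[
\psi_i\phi_{i+J}=1,\qquad(\phi_i+1)(\phi_{i+J}+1)=0.
\]
Suppose $\phi_i\neq1$ for some $i>n+J$. Then $\phi_{i\pm J}=1$, $\psi_i=1$, and $\psi_{i-J}\phi_i=1$. Hence
\[
\phi_i\chi_{i-J}\chi_i=(\phi_i+1)^2\neq0,
\]
contradicting Equation~\eqref{eq:C}. So $\phi_i=\psi_i=1$ for large $i$. Then $c(k,J)=1$ for all large $k$, and by Equation~\eqref{eq:pascal} the support of $\lambda$ is finite. This is a contradiction.

Therefore $\lambda_J=0$ for every such $J$, and $\lambda$ is supported on indices congruent to $1$. In particular all $\phi_i$ vanish. Consider the nonzero table $c_1(i,j)=c(4i+1,4j+1)$, defined for $i,j>n/4$. Equation~\eqref{eq:C} reads
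\[
c_1(i,j)\,c_1(i+j,j)=0.
\]
Define a commutative algebra with basis $(x_i)$ and product $x_ix_j=c_1(i,j)x_{i+j}$. The operators of multiplication by the $x_j$ have square zero. By Lemma~\ref{lemma:operators}, applied with the zero table, they commute with each other. Hence the algebra is associative.

Choose $h$ with $c_1(h,h+1)\neq0$. By Equation~\eqref{eq:pascal}, for each $k>2h$ there are $i,j$ with $i+j=k$ and $c_1(i,j)\ne0$. So the algebra is generated by the finitely many $x_j$ with $j\le2h$, each of which has square zero. Being commutative and associative, it is then finite-dimensional, which is absurd. This proves the claim.

\subsection{Long runs of zeroes}
We show next that for $\varepsilon=1$ or $\varepsilon=3$ the sequence $\bigl(c(i,n)\bigr)_{i\equiv\varepsilon}$ contains arbitrarily long runs of zeroes. Suppose instead that all runs in both sequences have length at most $W$. For odd $i>n$ let $r\ge0$ be least with $c(i+4r,n)\neq0$. Then $r\le W$, and $c(i,n+4r)\neq0$ by Equation~\eqref{eq:pascalQ}. Thus each $e_i$ of odd degree is sent to a nonzero element of odd degree by one of $E_n,E_{n+4},\dots,E_{n+4W}$. So these maps have nonzero products of every length. But by~\eqref{eq:commute} any product of more than $W+1$ of them is zero, a contradiction.

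Fix such an $\varepsilon$. Choose multiples of four $w_1<w_2<\cdots$ such that $c(w_t+i,n)=0$ whenever $i\equiv\varepsilon$ and $|i|\le t$. For $i\in\Z$ and $j\ge n$, let $\bar c(i,j)$ be the class of $\bigl(c(w_t+i,j)\bigr)_t$ in the ring of sequences over $F$ modulo those which are ultimately zero. The recurrence in~\eqref{eq:pascal}, and Equations~\eqref{eq:pascalQ} and~\eqref{eq:square}, hold with $\bar c$ in place of $c$. In particular,
\begin{equation}\label{eq:bar}
\bar c(i,k)=0\qquad\text{for $k\equiv2$, and $i\equiv2$ or $\varepsilon$.}
\end{equation}

Take $a\equiv b\equiv2$ with $c(a+1,b)\neq0$, and set $j_0=a+b+1$. For $k\equiv2$ we have $c(a+1,k)=c(k+1,a)$, because $c(a,k)=0$. Hence the equation $e_{a+1}E_bE_k=e_{a+1}E_kE_b$ reads
\[
c(a+1,b)\,c(k,j_0)=c(k+1,a)\,c(k+a+1,b).
\]
Here $k+1\equiv3$ and $k+a+1\equiv1$, so one of them is congruent to $\varepsilon$. Taking $k=w_t+i$ and using~\eqref{eq:bar}, we deduce $\bar c(i,j_0)=0$ for $i\equiv2$.

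As $j_0+1\equiv2$, Equation~\eqref{eq:bar} also gives $\bar c(i,j_0)=\bar c(i+1,j_0)$ for $i\equiv2$ or $\varepsilon$. Hence $\bar c(i,j_0)=0$ for $i\equiv1,2,3$ if $\varepsilon=1$, and for $i\equiv2,3,0$ if $\varepsilon=3$. In either case $\bar c(i,j_0)$ vanishes for all $i$ of one parity. By Equation~\eqref{eq:pascalQ} the same is true of $\bar c(i,j)$ for every odd $j\ge j_0$. For such $j$, Equations~\eqref{eq:square} and~\eqref{eq:mu} give
\begin{equation}\label{eq:last}
\lambda_j\,\bar c(i,2j)=\bar c(i,j)\,\bar c(i+j,j)=0\qquad\text{for all $i\in\Z$.}
\end{equation}

\subsection{Conclusion of the proof}
For each fixed $k\ge n$, the runs of zeroes in the sequence $\bigl(c(i,k)\bigr)_{i\ge n}$ have bounded length. This is essentially~\cite[Lemma~9]{IMS}, and we include the short argument. As $\lambda$ has infinite support, this sequence is not ultimately zero, and we may choose $h\ge k$ with $\lambda_h\ne0$. Suppose $c(i+t,k)$ vanishes for $0\le t\le 2h-k$ but not for $t=2h+1-k$. By Equation~\eqref{eq:pascalQ}, $e_i$ then commutes with $e_h$ and $e_{h+1}$ but not with $e_{2h+1}$. This is impossible, so every run has length at most $2h-k$.

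Consequently, for each $j$ there is some $i$ with $\bar c(i,2j)\neq0$. Equation~\eqref{eq:last} now yields $\lambda_j=0$ for all odd $j\ge j_0$. This completes the proof of Theorem~\ref{thm:periodic}.

\begin{thebibliography}{CMN97}

\bibitem[CMN97]{CMN}
A.~Caranti, S.~Mattarei, and M.~F. Newman,
\emph{Graded Lie algebras of maximal class},
Trans. Amer. Math. Soc. \textbf{349} (1997), 4021--4051.

\bibitem[CN00]{CN}
A.~Caranti and M.~F. Newman,
\emph{Graded Lie algebras of maximal class. II},
J. Algebra \textbf{229} (2000), 750--784.

\bibitem[CVL00]{CVL00}
A.~Caranti and M.~R. Vaughan-Lee,
\emph{Graded Lie algebras of maximal class. IV},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 269--312.

\bibitem[CVL03]{CVL03}
A.~Caranti and M.~R. Vaughan-Lee,
\emph{Graded Lie algebras of maximal class. V},
Israel J. Math. \textbf{133} (2003), 157--175.

\bibitem[IMS21]{IMS}
V.~Iusa, S.~Mattarei, and C.~Scarbolo,
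\emph{Graded Lie algebras of maximal class of type $p$},
J. Algebra \textbf{588} (2021), 77--117.

\bibitem[Jur05]{Jur05}
G.~Jurman,
\emph{Graded Lie algebras of maximal class. III},
J. Algebra \textbf{284} (2005), 435--461.

\bibitem[Jur10]{Jur10}
G.~Jurman,
\emph{(Finite) presentations of Bi-Zassenhaus loop algebras},
arXiv:1004.1482.

\bibitem[Mil09]{Mil}
D.~V. Millionschikov,
\emph{The variety of Lie algebras of maximal class},
arXiv:0904.3181.

\bibitem[MU22]{MU}
S.~Mattarei and S.~Ugolini,
\emph{Graded Lie algebras of maximal class of type $n$},
J. Algebra \textbf{593} (2022), 142--177.

\bibitem[Sha94]{Sha}
A.~Shalev,
\emph{Simple Lie algebras and Lie algebras of maximal class},
Arch. Math. (Basel) \textbf{63} (1994), 297--301.

\bibitem[SZ97]{SZ}
A.~Shalev and E.~I. Zelmanov,
\emph{Narrow Lie algebras: a coclass theory and a characterization of the Witt algebra},
J. Algebra \textbf{189} (1997), 294--331.

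\end{thebibliography}

\end{document}
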